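\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Wigner's theorem for normed spaces]{A short proof of Wigner's theorem for real normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ili\v{s}evi\'{c}, Omladi\v{c} and Turn\v{s}ek proved that a surjective phase-isometry between real normed spaces agrees, up to a pointwise sign, with a surjective linear isometry. We give a short, self-contained proof. Near any nonzero vector, a choice of signs turns the mapping into an isometry between balls. It is therefore locally affine up to sign, and connectedness does the rest. All dimensions are treated at once, and neither projective geometry nor orthogonality is used.
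\end{abstract}

\maketitle

\section{Introduction}

Wigner's theorem describes the mappings between inner product spaces that preserve the modulus of the inner product; see the survey \cite{Ch}. Over the reals, they are the mappings
\begin{equation}\label{phase}
f(x)=\sigma(x)Ux,
\end{equation}
where $U$ is a linear isometry and $\sigma$ takes values in $\{-1,1\}$. Such an $f$ is said to be \emph{phase equivalent} to $U$. Maksa and P\'{a}les \cite{MP} showed that, for $f\colon X\to Y$ between real inner product spaces, Wigner's hypothesis can be replaced by
\begin{equation}\label{main}
\{\|f(x)+f(y)\|,\|f(x)-f(y)\|\}=\{\|x+y\|,\|x-y\|\},\quad x,y\in X.
\end{equation}
This equation makes sense in all real normed spaces, and its solutions are called \emph{phase-isometries}. Maksa and P\'{a}les asked when they have the form \eqref{phase}.

For surjective $f$, positive answers were obtained by Tan and Huang \cite{TH} when $X$ is smooth, and by Wang and Bugajewski \cite{WB} when $X$ is strictly convex or two dimensional. Ili\v{s}evi\'{c}, Omladi\v{c} and Turn\v{s}ek \cite[Theorem 4.2]{IOT} then removed all restrictions on the spaces. They adapt the nested sets of Mazur and Ulam to pairs $\pm x$, and deduce that $f$ is homogeneous up to sign and maps planes onto planes. They finish with three outside results: the fundamental theorem of projective geometry, the description of linear maps preserving Birkhoff--James orthogonality \cite{BT,Ko}, and the two dimensional case from \cite{WB}. Later Huang and Tan \cite{HT} treated surjections that preserve only the smaller of the two norms in \eqref{main}; see also \cite{TZ}. The text of \cite{HT} was not available to us, so our comparison of methods is with \cite{IOT}.

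In this note we prove the theorem of \cite{IOT} from first principles. The idea is to choose the signs first, on a whole ball away from the origin. What results is an ordinary isometry between two balls, which is affine near the centre. Two affine mappings that agree up to sign on an open set agree up to a single sign everywhere, so the local pieces fit together. The steps on homogeneity and planes and the three outside results all become unnecessary.

The ingredients have known sources. The quantity $\min\{\|x-y\|,\|x+y\|\}$, and the fact that it equals $\|x-y\|$ for nearby vectors far from the origin, are already used in \cite[Section 3]{IOT}. Lemma \ref{local} is a weak form of a theorem of Mankiewicz \cite{Ma}. We prove it by the reflection argument of V\"{a}is\"{a}l\"{a} \cite{Va}, which builds on Vogt \cite{Vo}; see also Nica \cite{Ni}. The gluing is the usual argument of analytic continuation. Our contribution is the reduction of the problem to these tools.

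\section{Preliminaries}

Throughout, $X$ and $Y$ are real normed spaces, not necessarily complete, and $B(a,r)$ is the closed ball with centre $a$ and radius $r>0$. Isometries are not assumed to be surjective. We write $u=\pm v$ for $u\in\{v,-v\}$. In particular, when we say that $f=\pm A$ on a set, the sign may vary from point to point.

\begin{lemma}\label{local}
Let $g$ be an isometry of $B(a,r)\subseteq X$ onto $B(b,r)\subseteq Y$ with $g(a)=b$. Then $g$ agrees on $B(a,r/2)$ with an affine isometry $A\colon X\to Y$.
\end{lemma}

\begin{proof}
After translations we may assume that $a=0$ and $b=0$. We first show that
\begin{equation}\label{mid}
g\bigl(\tfrac12(x+y)\bigr)=\tfrac12\bigl(g(x)+g(y)\bigr),\quad x,y\in B(0,r/2).
\end{equation}
Put $z=\frac12(x+y)$, $z'=\frac12(g(x)+g(y))$ and
$$M=\{u\in X:\|u-x\|=\|u-y\|=\tfrac12\|x-y\|\},$$
and define $M'\subseteq Y$ in the same way from $g(x)$ and $g(y)$. By the triangle inequality, both sets lie in the balls of radius $r$ about $0$, so $g(M)=M'$. Moreover $z\in M$, and the reflections $Ru=2z-u$ and $R'v=2z'-v$ are isometries of $M$ and $M'$, respectively, onto themselves.

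Let $\lambda$ be the supremum of $\|Tz-z\|$ over all isometries $T$ of $M$ onto itself. It is finite because $M$ is bounded. If $T$ is such an isometry, then so is $T^{-1}RT$, and therefore
$$\lambda\geq\|T^{-1}RTz-z\|=\|RTz-Tz\|=2\|Tz-z\|.$$
Thus $\lambda\geq2\lambda$, so $\lambda=0$. In particular $T=g^{-1}R'g$ fixes $z$. This says that $R'$ fixes $g(z)$, that is, $g(z)=z'$, and \eqref{mid} follows.

Taking $y=0$ in \eqref{mid} gives $g(x/2)=g(x)/2$ on $B(0,r/2)$. Hence, for $x\in X$, the vector
$$Ax=2^ng(2^{-n}x)$$
is the same for all integers $n\geq0$ with $2^{-n}x\in B(0,r/2)$. Clearly $A=g$ on $B(0,r/2)$. Using one large $n$ for both $x$ and $y$, we get $\|Ax-Ay\|=\|x-y\|$ and, by \eqref{mid}, $A(x+y)=Ax+Ay$. Being additive and continuous, $A$ is linear.
\end{proof}

\begin{lemma}\label{identity}
If continuous affine mappings $A,A'\colon X\to Y$ satisfy $A'=\pm A$ on a nonempty open set $W$, then $A'=A$ or $A'=-A$.
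\end{lemma}

\begin{proof}
Either $A'=A$ on $W$, or $A'=-A$ on the nonempty open set $\{x\in W:A'x\neq Ax\}$. An affine mapping is determined by its values on any nonempty open set.
\end{proof}

\section{The local choice of signs}

Let $f\colon X\to Y$ be a surjective solution of \eqref{main}. In either space put
$$\rho(u,v)=\min\{\|u-v\|,\|u+v\|\}.$$
This number is unaffected by changing the sign of $u$ or $v$, and it vanishes exactly when $u=\pm v$. Comparing the minima in \eqref{main}, and the maxima when $y=x$, we obtain
\begin{equation}\label{rho}
\rho(f(x),f(y))=\rho(x,y)\quad\text{and}\quad\|f(x)\|=\|x\|,\qquad x,y\in X.
\end{equation}
In particular, $f(0)=0$ and $f(-x)=\pm f(x)$.

\begin{proposition}\label{lift}
For every nonzero $a\in X$ there is an affine isometry $A_a\colon X\to Y$ such that $f=\pm A_a$ on a neighbourhood of $a$.
\end{proposition}

\begin{proof}
Let $b=f(a)$ and $r=\frac12\|a\|=\frac12\|b\|$. If $u$ and $v$ both lie in $B(a,r)$, or both lie in $B(b,r)$, then $\|u+v\|\geq4r-2r\geq\|u-v\|$, and so
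\begin{equation}\label{ball}
\rho(u,v)=\|u-v\|.
\end{equation}
For $u\in B(a,r)$ we have $\rho(f(u),b)=\rho(u,a)\leq r$. We can therefore choose $g(u)=\pm f(u)$ in $B(b,r)$, with $g(a)=b$. By \eqref{rho} and \eqref{ball},
$$\|g(u)-g(v)\|=\rho(g(u),g(v))=\rho(u,v)=\|u-v\|,\quad u,v\in B(a,r).$$
Now let $w\in B(b,r)$ and write $w=f(x)$. Since $\rho(x,a)=\rho(w,b)\leq r$, some $u=\pm x$ belongs to $B(a,r)$, and
$$\|g(u)-w\|=\rho(g(u),w)=\rho(u,x)=0.$$
So $g$ is an isometry of $B(a,r)$ onto $B(b,r)$, and Lemma \ref{local} provides $A_a$.
\end{proof}

\section{The main result}

\begin{theorem}[Ili\v{s}evi\'{c}, Omladi\v{c} and Turn\v{s}ek]\label{thm}
A surjection $f\colon X\to Y$ between real normed spaces satisfies \eqref{main} if and only if $f=\sigma U$ for a surjective linear isometry $U\colon X\to Y$ and a function $\sigma\colon X\to\{-1,1\}$.
\end{theorem}

\begin{proof}
A linear isometry satisfies \eqref{main}, and changing the signs of its values can only interchange the two norms on the left. This proves sufficiency.

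Conversely, let $f$ satisfy \eqref{main}. The case $X=\{0\}$ is trivial, so fix $a\neq0$ and let $U=A_a$ be the affine isometry from Proposition \ref{lift}. The set
$$E=\{x\in X\setminus\{0\}: f=\pm U\text{ on a neighbourhood of }x\}$$
is open and contains $a$. It is also closed in $X\setminus\{0\}$. Indeed, let $c\neq0$ lie in the closure of $E$, and let $W$ be an open neighbourhood of $c$ on which $f=\pm A_c$. Then $A_c=\pm U$ on the nonempty open set $W\cap E$, hence on all of $X$ by Lemma \ref{identity}. So $f=\pm U$ on $W$, and $c\in E$. By connectedness,
\begin{equation}\label{segment}
f(x)=\pm Ux\quad\text{whenever the segment $[a,x]$ does not contain $0$.}
\end{equation}

In particular, $\|U(ta)\|=\|f(ta)\|=t\|a\|$ for $t>0$. Letting $t\to0$ gives $U0=0$, so $U$ is linear. If $x\neq0$, then at least one of the segments $[a,x]$ and $[a,-x]$ does not contain $0$. Since $f(-x)=\pm f(x)$, in either case \eqref{segment} gives $f(x)=\pm Ux$, and this also holds for $x=0$. Thus $f=\sigma U$ with $\sigma\colon X\to\{-1,1\}$. Finally, $Y=f(X)\subseteq U(X)$, so $U$ is surjective.
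\end{proof}

\begin{remark}
The proof uses only surjectivity and \eqref{rho}. The same method shows that, for a surjection, the first identity in \eqref{rho} implies the second. It therefore also covers the min-phase-isometries of \cite{HT}.

To see this, let $f$ be a surjection preserving $\rho$, and choose $c$ with $f(c)=0$. Then $\|f(x)\|=\rho(x,c)$, so we need only rule out $c\neq0$. Suppose that $c\neq0$. If $\dim X=1$, exactly two pairs $\pm x$ satisfy $\rho(x,c)=\frac12\|c\|$. Hence a sphere in $Y$ has exactly four points, which is impossible. If $\dim X\geq2$, the set $D=X\setminus\{0,c,-c\}$ is connected. The proof of Proposition \ref{lift} works at each $a\in D$ with $r=\frac12\min\{\|a\|,\|f(a)\|\}$, and the connectedness argument above gives an affine isometry $U$ with $f=\pm U$ on $D$. Then $U(-x)=\pm Ux$ on $D$, so $U$ is even or odd by Lemma \ref{identity}. As $U$ is injective, it is odd, and hence linear. Thus $\rho(x,c)=\|Ux\|=\|x\|$ on $D$, and letting $x\to c$ gives a contradiction.
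\end{remark}

\end{document}
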